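\documentclass[a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ph}{\varphi}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\begin{frontmatter}
\title{The Classification of Geometries of Index Two Admitting Twistor Spinors, and an Exceptional Geometry in Signature $(2,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the local conformal geometries of index two that admit a twistor spinor. Besides the geometries obtained from parallel spinors, from Killing spinors and from generic $2$-distributions on $5$-manifolds, there is exactly one further type. It occurs in signature $(2,10)$, and its conformal holonomy lies in a non-reductive algebra of dimension $32$. Such a structure contains a canonical metric with parallel nilpotent Ricci tensor, and it determines a family of hyperk\"ahler $8$-manifolds over a Riemannian surface. We give explicit examples over every surface, among them examples with full holonomy. In arbitrary signature we classify the geometries admitting a twistor spinor whose spin tractor lies outside the null cone of the spin representation.
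\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $(M,g)$ be a connected, space- and time-oriented pseudo-Riemannian spin manifold of signature $(p,q)$, with index $p$ and dimension $n=p+q\geq3$. A section $\ph$ of the complex spinor bundle is a twistor spinor if
\[ \nabla_X\ph+\frac1n X\cdot D\ph=0\quad\text{for all }X\in TM, \]
where $D$ is the Dirac operator. This equation depends only on the conformal class $c=[g]$. The basic problem is to find the conformal structures on which it has a nonzero solution.

The local answer is known for $p\leq1$. In the Riemannian case everything reduces to parallel and Killing spinors \cite{bfkg}. In the Lorentzian case Leitner \cite[Thm.~10]{leihabil} found, on an open dense set, four sources of twistor spinors: parallel spinors, Einstein--Sasaki metrics, products of manifolds with Killing spinors, and Fefferman spaces. In higher index two more sources are known. These are the conformal structures attached to generic distributions in signatures $(2,3)$ and $(3,3)$ by Nurowski \cite{nur} and Bryant \cite{bry}, whose twistor spinors were found by Hammerl and Sagerschnig \cite{hs}. Lischewski \cite{lis} took up the problem in arbitrary signature. He characterised the twistor spinors that are conformally parallel and obtained classifications in some signatures with $n\leq7$. To our knowledge, no list valid in all dimensions has been given for any index $p\geq2$.

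A twistor spinor is the same as a spinor $\psi$ of $\R^{p+1,q+1}$ fixed by the conformal holonomy. Nondegenerate holonomy-invariant subspaces are understood \cite{arm,lei}, and irreducible holonomy has been studied in \cite{alt,adl,cggh}. The main difficulty is a totally lightlike invariant subspace. By \cite{lis}, such a subspace gives a Walker metric in the conformal class, and the spinor is conformally parallel if some nonzero vector annihilates $\psi$. This leaves open what happens when the subspace exists and no vector annihilates $\psi$.

We settle this for $p=2$. Theorem \ref{geo} states that a conformal structure of signature $(2,n-2)$ with a twistor spinor is, locally on an open dense set, of one of the following types:
\begin{enumerate}
\item it contains a metric with a parallel spinor;
\item it contains an Einstein metric of nonzero scalar curvature with a Killing spinor;
\item it contains a special Einstein product of two manifolds with Killing spinors;
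\item $n=5$, and it is defined by a generic $2$-distribution;
\item $n=12$, and its holonomy algebra lies in
\[ \ka=(\so(3)\oplus\so(5))\ltimes(\R^{16}\oplus\R^3)\subset\so(3,11). \]
\end{enumerate}
Conversely, each type carries twistor spinors locally. Theorem \ref{main} is more precise and also lists the building blocks of types 2 and 3. Type 5 appears to be new. Theorem \ref{ex} gives explicit metrics of this type, depending on an arbitrary Riemannian surface and an arbitrary $\so(5)$-connection on it. Some of them have holonomy algebra exactly $\ka$ and belong to none of the types 1--4 on any open set.

The proof separates spinors according to whether their orbit accumulates at zero. If it does not, we obtain a classification in every signature (Theorem \ref{semi}), with no assumption on the holonomy representation. This extends the description of generic twistor spinors in \cite{hs} to all $(p,q)$. If it does, Kempf's instability theorem \cite{kempf} leaves a single case in index two. There the Bianchi identity produces a holomorphic vector bundle of degree $-4$ on a conic, and this forces $n=12$.

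Two limits should be stated. As in Leitner's theorem, metrics with parallel spinors form one item of the list and are not classified further. For $p,q\geq3$, the spinors whose orbit accumulates at zero remain unclassified.

Section 2 collects the algebraic and tractor material and defines $\ka$. Section 3 treats arbitrary signature, and Section 4 proves the classification in index two. Section 5 describes and constructs the geometry in signature $(2,10)$.

\section{Spin tractors and their stabilisers}
\subsection{Spinors and lightlike subspaces}
Let $V$ be a real vector space with a scalar product. Let $\Delta$ be an irreducible complex module of its Clifford algebra, in which $ab+ba=-2\langle a,b\rangle$. We write $a\wedge b\in\so(V)$ for the map $c\mapsto\langle a,c\rangle b-\langle b,c\rangle a$. For $a\perp b$ it acts on $\Delta$ as $\frac12ab$. The \emph{kernel} of a spinor $\psi\neq0$ is the totally lightlike subspace $\{a\in V\mid a\cdot\psi=0\}$. We call $\psi$ \emph{unstable} if $0$ lies in the closure of its $Spin^+(V)$-orbit, and \emph{semistable} otherwise. The unstable spinors form the null cone of the spin representation. If the invariant Hermitian form satisfies $\langle\psi,\psi\rangle\neq0$, then $\psi$ is semistable.

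Let $H\subset V$ be totally lightlike. Choose a decomposition $V=H\oplus W\oplus H^*$ with $H^*$ totally lightlike and $W=(H\oplus H^*)^\perp$. The stabiliser of $H$ in $\so(V)$ is
\[ (\mathfrak{gl}(H)\oplus\so(W))\oplus(H\wedge W)\oplus\Lambda^2H. \]
The space $\Delta^H$ of spinors annihilated by $H$ is an irreducible Clifford module for $W$. It is annihilated by $H\wedge W$ and $\Lambda^2H$, and
\begin{equation}\label{weight}
(A,B)\in\mathfrak{gl}(H)\oplus\so(W)\ \text{ acts on }\Delta^H\text{ as }\ \tfrac12\tr A+B.
\end{equation}
The spinors with $ll'\cdot\psi=0$ for all $l,l'\in H$ form the space $H^*\cdot\Delta^H\oplus\Delta^H$. To such a spinor we associate the real linear map
\[ \tau:H\to\Delta^H,\qquad\tau(l)=l\cdot\psi. \]
This identifies $H^*\cdot\Delta^H$ with $\operatorname{Hom}(H,\Delta^H)$. These spinors are annihilated by $\Lambda^2H$, and
\begin{equation}\label{act}
\Big(\sum l_a\wedge w_a\Big)\cdot\psi=-\frac12\sum w_a\cdot\tau(l_a).
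\end{equation}

\begin{Lemma}\label{two}
Let $W$ be positive definite. Let $\chi_1,\chi_2$ be orthonormal elements of a real Clifford module on which the unit vectors of $W$ act isometrically. If $w_1\cdot\chi_1+w_2\cdot\chi_2=0$, then $(w_1-iw_2)\cdot(\chi_1+i\chi_2)=0$ in the complexified module.
\end{Lemma}
\begin{proof}
We have $|w_1|=|w_2|$ and may assume that both equal $1$. Then $\chi_1=w_1w_2\cdot\chi_2$. The scalar product with $\chi_2$ gives $w_1\perp w_2$. Hence $w_2\cdot\chi_1=w_1\cdot\chi_2$, which is the imaginary part of the claim.
\end{proof}

\subsection{The exceptional algebra}\label{defk}
Let $W=\R^8$ be Euclidean, with real half-spin modules $S^\pm$. By triality, $\so(W)\cong\so(S^+)$. Fix orthonormal $\chi_1,\chi_2,\chi_3\in S^+$. The stabiliser of their span is a subalgebra $\so(3)\oplus\so(5)\subset\so(W)$.

Let $H$ have the basis $l_1,l_2,l_3$, and let $\so(3)$ act on the $l_a$ as it does on the $\chi_a$. On $H\oplus W\oplus H^*=\R^{3,11}$ we define
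\[ \ka=(\so(3)\oplus\so(5))\oplus\n\oplus\Lambda^2H,\qquad \n=\Big\{\sum l_a\wedge w_a\ \Big|\ \sum w_a\cdot\chi_a=0\Big\}. \]
By (\ref{weight}) and (\ref{act}), $\ka$ annihilates the spinor $\psi_*\in H^*\cdot\Delta^H$ with $\tau(l_a)=\chi_a$. The complex half-spin orbits in dimension $14$ were classified by Popov \cite{pop}; we do not use that classification.

As modules of $\so(3)\oplus\so(5)=\mathfrak{sp}(1)\oplus\mathfrak{sp}(2)$ we have $S^+=\R^3\oplus\R^5$ and $W_\C\cong S^-_\C\cong\C^2\otimes\C^4$. So $\n_\C=\Sym^3\C^2\otimes\C^4$ is irreducible, and $\dim\ka=32$.

Each map $w\mapsto w\cdot\chi_a$ is an isometry $W\to S^-$. Define $J$ by
\begin{equation}\label{J}
w\cdot\chi_1+Jw\cdot\chi_2=0.
\end{equation}
By Lemma \ref{two}, $J$ is an orthogonal complex structure whose $i$-eigenspace is the annihilator of $\chi_1+i\chi_2$. It therefore commutes with $\so(5)$ and with the rotations about $l_3$. Note that $l_1\wedge w+l_2\wedge Jw\in\n$ for all $w\in W$.

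\begin{Lemma}\label{kprop}
The algebra $\ka$ preserves no nondegenerate subspace other than $0$ and $\R^{3,11}$. Every nonzero spinor annihilated by $\ka$ has kernel zero.
\end{Lemma}
\begin{proof}
A nonzero invariant subspace contains a nonzero vector annihilated by the nilpotent algebra $\n\oplus\Lambda^2H$. Such a vector lies in $H$, so the subspace contains $H$. A nondegenerate subspace and its orthogonal complement cannot both contain $H$. A spinor annihilated by $\ka$ and having a nonzero kernel would lie in $\Delta^H=(S^+\oplus S^-)\otimes\C$. There $\so(3)\oplus\so(5)$ has no invariants.
\end{proof}

\subsection{Conformal holonomy and curvature}
From now on $M$ is simply connected. A metric $g\in c$ identifies the standard tractor bundle $\mathcal T$ with $\R s_-\oplus TM\oplus\R s_+$, where $s_\pm$ are lightlike and $\langle s_-,s_+\rangle=1$. With $P$ the Schouten tensor, the normal connection is
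\begin{equation}\label{conn}
\nabla^{nc}_Z(\alpha,Y,\beta)=\big(Z\alpha-P(Z,Y),\ \nabla^g_ZY+\alpha Z+\beta P(Z),\ Z\beta-g(Z,Y)\big).
\end{equation}
Let $\hol\subset\so(V)$, $V=\R^{p+1,q+1}$, be its holonomy algebra. Twistor spinors correspond bijectively to spinors $\psi\in\Delta$ annihilated by $\hol$ \cite{bj}. A twistor spinor is called semistable if $\psi$ is.

We use the following known facts. The metrics in the first three exist locally on an open dense set.
\begin{itemize}
\item[(F1)] If $\psi$ has nonzero kernel, the twistor spinor is parallel for a metric in $c$. Conversely, a parallel spinor gives a $\psi$ with nonzero kernel \cite[Prop.~3.3 and the text following it]{lis}.
\item[(F2)] A non-null vector fixed by $\hol$ corresponds to an Einstein metric of nonzero scalar curvature. For this metric every twistor spinor is a sum of Killing spinors \cite{bfkg,bj}.
\item[(F3)] An invariant orthogonal splitting $V=V_1\oplus V_2$ with $\dim V_i\geq3$ corresponds to a \emph{special Einstein product}, that is, a product $g_1+g_2$ with $P=\mu(g_1-g_2)$ for a constant $\mu\neq0$. The tractor connection is then the sum of the Levi-Civita connections of the two metric cones \cite{arm,lei}. Parallel spinors on a cone correspond to Killing spinors on its base \cite{kath}.
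\item[(F4)] The condition $\hol\subset\su(r,s)$ locally characterises Fefferman spaces \cite{cg10}. The conditions $\hol\subset\g_{2(2)}$ and $\hol\subset\spin(4,3)$ characterise the structures of Nurowski and Bryant \cite{hs}.
\end{itemize}

A \emph{curvature tensor} of $\h\subset\so(V)$ is a map $R:\Lambda^2V\to\h$ satisfying the first Bianchi identity. We consider two properties of $\h$.
\begin{itemize}
\item[(B1)] $\h$ is spanned by the values of its Ricci-flat curvature tensors.
\item[(B2)] If $\h$ acts nontrivially on an invariant totally lightlike subspace $H$, then there are a curvature tensor $R$ of $\h$ and a vector $X\notin H^\perp$ with $R(\cdot,\cdot)|_H\neq0$ and $R(\cdot,\cdot)X=0$.
\end{itemize}
The next lemma is a direct consequence of a formula of Gover and Peterson, used as in \cite{cggh}. For conformal C-spaces the Berger property was observed by Leistner \cite{leis}.

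\begin{Lemma}\label{berger}
If $n\neq4$, then $\hol$ satisfies (B1) and (B2).
\end{Lemma}
\begin{proof}
Let $\Omega$ be the curvature of $\nabla^{nc}$. The curvature of the Fefferman--Graham ambient metric defines a Ricci-flat algebraic curvature tensor $R_y$ on each fibre $\mathcal T_y$, with $R_y(\cdot,\cdot)s_-=0$. By \cite[(13), (35)]{gp}, see also \cite[Section 3]{cggh}, we have $R_y(Y,Z)=\Omega(Y,Z)$ for $Y,Z\in T_yM$. Moreover, $R_y(s_+,Z)$ is a constant multiple of $(n-4)^{-1}(\operatorname{div}\Omega)(Z)$. Thus $R_y$ takes values in the holonomy algebra at $y$. Transporting the $R_y$ to the base point, we obtain (B1) from the Ambrose--Singer theorem.

Now let $H$ be as in (B2), viewed as a parallel subbundle. The set where $R_y(\cdot,\cdot)|_H\neq0$ is open and nonempty. The set where $s_-\perp H$ has empty interior, because $s_-$ and its first two derivatives span $\mathcal T$. Choose $y$ in the first set and outside the second.
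\end{proof}

We say that $\h$ is of \emph{type (P)} if it annihilates a nonzero spinor with nonzero kernel.

\begin{Lemma}\label{split}
Let $\h$ satisfy (B1), and let $V=\bigoplus V_i$ be an invariant orthogonal decomposition. Then $\h=\bigoplus\h_i$ with $\h_i\subset\so(V_i)$. Each $\h_i$ satisfies (B1), and also (B2) if $\h$ does. The algebra $\h$ annihilates a nonzero spinor if and only if every $\h_i$ does. If in addition some $\h_i$ is of type (P), then so is $\h$.
\end{Lemma}
\begin{proof}
For a curvature tensor $R$ of $\h$ and $i\neq j$, pair symmetry gives $R(V_i,V_j)=0$. The Bianchi identity then gives $R(V_i,V_i)V_j=0$. So $R$ is the sum of its restrictions to the $V_i$, which proves the first two claims. For (B2), project $X$ to $V_i$.

The conditions on spinors may be tested in any nonzero complex Clifford module. For one direction, regard $\Delta$ as a Clifford module for $V_i$. For the other, take the graded tensor product of graded modules for the $V_i$.
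\end{proof}

\section{Semistable twistor spinors in arbitrary signature}
We call the following linear Lie algebras \emph{standard}:
\begin{gather*}
\su(r,s)\subset\so(2r,2s)\ \ (r+s\geq2),\qquad \g_2\subset\so(7),\qquad\spin(7)\sub\so(8),\\
\g_{2(2)}\subset\so(3,4),\qquad\spin(4,3)\subset\so(4,4),\\
\g_2^\C\subset\so(7,7),\qquad\spin(7,\C)\subset\so(8,8).
\end{gather*}
The scalar product may also be replaced by its negative. Each standard algebra annihilates a nonzero spinor \cite{bk}. Given a class of linear Lie algebras, we say that $\h$ \emph{lies in a sum} of them if there is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_s$ with $\h\subset\g_1\oplus\dots\oplus\g_s$. Here each $\g_i\subset\so(V_i)$ belongs to the class, and $\h$ acts trivially on $V_0$.

\begin{Proposition}\label{red}
Suppose that $\h\subset\so(V)$ satisfies (B1) and annihilates a semistable spinor $\psi$. Then $\h$ is of type (P) or lies in a sum of standard algebras.
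\end{Proposition}
\begin{proof}
\textit{Step 1: passing to a reductive algebra.}
Let $G=Spin^+(V)$, and fix a Euclidean structure on $\Delta$ for which $G$ is closed under transposition. Let $\psi_0\neq0$ be a point of minimal norm in $\overline{G\psi}$. Its stabiliser $G_{\psi_0}$ is invariant under the Cartan involution \cite{rs}, so its Lie algebra $\mathfrak l$ acts completely reducibly on $V$.

By the slice theorem for real reductive groups \cite[Section 3]{hss}, a $G$-invariant neighbourhood of $G\psi_0$ maps equivariantly onto $G\psi_0$. This neighbourhood contains $\psi$. After conjugation we therefore have $\h\subset\mathfrak l$.

Let $\m$ be the span of the values of all Ricci-flat curvature tensors of $\mathfrak l$. It is an ideal of $\mathfrak l$, so it acts completely reducibly. It contains $\h$, satisfies (B1) and annihilates $\psi_0$. It suffices to prove the claim for $\m$. By Lemma \ref{split} we may assume that $\m\neq0$ and that $\m$ preserves no proper nondegenerate subspace.

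\textit{Step 2: complementary lightlike subspaces.}
If $V$ is reducible, complete reducibility gives $V=U\oplus U^*$ with both summands invariant and totally lightlike. For $a\in U$ and $b\in U^*$, the Bianchi identity gives $\tr_UR(a,b)=\pm\operatorname{Ric}(a,b)$, while $R(U,U)=R(U^*,U^*)=0$. Hence $\m\subset\mathfrak{sl}(U)$, and $\m$ is of type (P) by (\ref{weight}).

If $V$ is irreducible and $V_\C=U\oplus\bar U$ with $U$ invariant and totally lightlike, the same computation gives $\m\subset\su(r,s)$.

\textit{Step 3: the remaining irreducible cases.}
Now $V$ is irreducible and $V_\C$ has a nondegenerate irreducible submodule $U$. Either $U=V_\C$, or $V_\C=U\oplus U^\perp$. In the second case $\m_\C$ splits as in Lemma \ref{split}. Then $U^\perp\not\cong U$, so $U^\perp=\bar U$, and $\m$ is a complex subalgebra of $\so(U)$ regarded as a real algebra.

In both cases we obtain an irreducible complex subalgebra of $\so(U)$ that satisfies (B1) and annihilates a spinor. It is semisimple. Its compact real form acts absolutely irreducibly on a Euclidean space and has the same two properties.

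By Simons \cite{sim}, an irreducible Euclidean holonomy system with nonzero Ricci-flat curvature tensor is transitive on the unit sphere. The absolutely irreducible transitive algebras are $\so(N)$, $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$ with $k\geq2$, $\spin(9)$, $\g_2$ and $\spin(7)$. The first annihilates no spinor. The Ricci-flat curvature tensors of the second take values in $\mathfrak{sp}(k)$, and those of the third vanish \cite{ale}. So $\m$ is $\g_2^\C$, or $\spin(7,\C)$, or a real form of one of them acting on $\R^7$ or $\R^8$. All of these are standard.
\end{proof}

\begin{thm}\label{semi}
Let $(M,c)$ be simply connected, of any signature and of dimension $n\geq3$. If it admits a semistable twistor spinor, then $\hol$ is of type (P) or lies in a sum of standard algebras.
\end{thm}
\begin{proof}
For $n\neq4$, combine Lemma \ref{berger} and Proposition \ref{red}.

For $n=4$ the following argument applies to any twistor spinor. A nonzero chiral component of $\psi$ is pure and is annihilated by $\hol$. Let $U\subset V_\C$ be its annihilator. If $U\cap\bar U\neq0$, this spinor has nonzero kernel. Otherwise $\hol\subset\mathfrak u(r,s)$, and (\ref{weight}) gives $\hol\subset\su(r,s)$.
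\end{proof}

By (F1)--(F4), such a structure is locally, on an open dense set, one of the following:
\begin{itemize}
\item of one of the types 1--3 of the introduction;
\item a Fefferman space, or a structure of Nurowski or Bryant;
\item of signature $(6,6)$ with $\hol\subset\g_2^\C$, or of signature $(7,7)$ with $\hol\subset\spin(7,\C)$.
\end{itemize}

\section{Twistor spinors in index two}
\subsection{Unstable spinors}
We use Kempf's theorem \cite[Thm.~3.4, Cor.~3.5, Thm.~4.2]{kempf} in the following form. Consider the nonzero $\xi\in\so(V)$ that are diagonalisable with rational eigenvalues. Let $m(\xi)$ be the smallest eigenvalue of $\xi$ on $\Delta$ in which $\psi$ has a nonzero component. If $\psi\neq0$ is unstable, then $m(\xi)/(\tr\xi^2)^{1/2}$ attains a positive maximum. For a maximising $\xi$, the stabiliser of $\psi$ preserves each subspace $\bigoplus_{t\geq t_0}\ker(\xi-t)\subset V$.

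\begin{Proposition}\label{core}
Let $V$ have index at most three. Suppose that $\h\subset\so(V)$ satisfies (B2), preserves no proper nondegenerate subspace, and annihilates an unstable spinor $\psi\neq0$. If $\h$ is not of type (P), then $V=\R^{3,11}$ and $\h$ is conjugate under $O(3,11)$ to a subalgebra of $\ka$.
\end{Proposition}
\begin{proof}
\textit{Step 1: an invariant lightlike $3$-space.}
Let $r\leq3$ be the real rank of $\so(V)$. Choose a maximal $\R$-diagonalisable subalgebra containing a maximising $\xi$. It has lightlike eigenvectors $e_1,e_1^*,\dots,e_r,e_r^*$. Its weights on $\Delta$ are $\frac12\epsilon$ with $\epsilon\in\{\pm1\}^r$, and $e_i$ annihilates the weight spaces with $\epsilon_i=1$.

Let $\lambda$ be the point nearest to $0$ in the convex hull of those $\epsilon$ that occur in $\psi$. By maximality, $\xi$ is a positive multiple of $\lambda$. Also $\langle\epsilon,\lambda\rangle\geq|\lambda|^2>0$ for all occurring $\epsilon$.

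The point $\lambda$ is the foot of the perpendicular from $0$ to the affine span of at most $r$ vertices of the cube. Up to signs and order, either $\lambda=(1,\dots,1,0,\dots,0)$, or $r=3$ and $\lambda=\frac13(1,1,1)$. In the first case $e_1\cdot\psi=0$, which is excluded.

So $H=\operatorname{span}(e_1,e_2,e_3)$ is $\h$-invariant, and each occurring $\epsilon$ has at most one negative entry. This means $\psi\in H^*\cdot\Delta^H\oplus\Delta^H$. The space $W\cong H^\perp/H$ is positive definite.

\textit{Step 2: a normal form for $\psi$.}
From now on we forget the complex structure of $\Delta^H$. We regard it as a Euclidean space on which the unit vectors of $W$ act isometrically, and all complexifications are new ones.

The map $\tau:H\to\Delta^H$ is $\h$-equivariant. It is injective, since $\psi$ has kernel zero. Give $H$ the induced Euclidean structure. If an element of the stabiliser of $\psi$ and $H$ acts on $H$ by $A$, then $A-\frac12\tr A$ is skew by (\ref{weight}). Taking the trace gives $\tr A=0$, so $A\in\so(H)$.

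If $\h$ fixed a nonzero $l\in H$, it would annihilate $l\cdot\psi$ and be of type (P). Every proper subalgebra of $\so(3)$ fixes a vector, so $\h\to\so(H)$ is onto.

Write $\psi=\psi'+\psi''$ with $\psi'\in H^*\cdot\Delta^H$ and $\psi''\in\Delta^H$. Changing the decomposition of $V$ by an element of $\exp(H\wedge W)$, we arrange that $\psi''$ is orthogonal to $(H\wedge W)\cdot\psi'$. Consider an element of $\h$ with components $(A,B)$ and $Z\in H\wedge W$. Then
\[ (A,B)\cdot\psi'=0,\qquad B\cdot\psi''+Z\cdot\psi'=0. \]
The skew map $B$ preserves $(H\wedge W)\cdot\psi'$, so the two terms of the second equation are orthogonal and both vanish. Thus $\h$ annihilates $\psi''$. As $\h$ is not of type (P), we get $\psi''=0$.

For an oriented orthonormal basis $l_a$ of $H$, put $\chi_a=\tau(l_a)$. Then $\h$ is contained in $\s=\s_0\oplus\n\oplus\Lambda^2H$, where
\[ \s_0=\{(A,B)\in\so(H)\oplus\so(W)\mid B\tau=\tau A\},\qquad\n=\Big\{\sum l_a\wedge w_a\ \Big|\ \sum w_a\cdot\chi_a=0\Big\}. \]
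The algebra $\s_0$ is compact and maps onto $\so(H)$. It is therefore the sum of the ideal $\mathfrak c=\{B\mid B\tau=0\}$ and the graph of a representation $\rho:\so(H)\to\so(W)$ commuting with $\mathfrak c$. No nonzero element of $\Delta^H$ is annihilated by $\s_0$, since $\h$ is not of type (P).

For a unit vector $x\in H$, choose the basis with $l_3=x$. Let $A_x\in\so(H)$ be given by $l_1\mapsto l_2\mapsto-l_1$ and $x\mapsto0$. Define
\[ E_x=\{z\in W_\C\mid z\cdot(\chi_1+i\chi_2)=0\},\qquad W_x=W\cap(E_x\oplus\bar E_x). \]
The space $E_x$ is totally lightlike and $\mathfrak c$-invariant, and $E_{-x}=\bar E_x$. By Lemma \ref{two},
\begin{equation}\label{rel}
w_1\cdot\chi_1+w_2\cdot\chi_2=0\quad\Longrightarrow\quad w_1,w_2\in W_x.
\end{equation}

\textit{Step 3: the Bianchi identity.}
We claim that for some $x$ there is $B_0\in\mathfrak c$ such that
\begin{equation}\label{supp}
B:=\rho(A_x)+B_0\quad\text{has image in }W_x.
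\end{equation}
Take $R$ and $X=X_H+X_W+X^*$ from (B2), so that $X^*\neq0$. Conjugating both by an element of $\exp\n$, we may assume $X_W\perp\n X^*$. The tensor $R$ still takes values in $\s$. Let $x$ be a unit vector of $H$ orthogonal to the kernel of $X^*$.

Consider any value of $R$, with components $(A',B')\in\s_0$ and $Z\in\n$. It annihilates $X$, so $A'X^*=0$ and $B'X_W+ZX^*=0$. By the first equation, $B'$ preserves $\n X^*$. The terms of the second equation are therefore orthogonal, and $ZX^*=0$. Hence $Z=l_1\wedge w_1+l_2\wedge w_2$, and (\ref{rel}) shows
\begin{equation}\label{img}
Z(H^*)\subset W_x.
\end{equation}

Next let $w\in H^\perp$. By the Bianchi identity, $R(w,a)b$ modulo $H^\perp$ is symmetric in $a$ and $b$. It thus defines an element of the first prolongation of $\so(V/H^\perp)$, which is zero. So
\begin{equation}\label{leaf}
R(w,\cdot)|_H=0\quad\text{for all }w\in H^\perp.
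\end{equation}
Consequently there are $a,b\in H^*$ with $R(a,b)|_H\neq0$. After scaling, the $\s_0$-component of $R(a,b)$ is $(A_x,B)$ with $B\in\rho(A_x)+\mathfrak c$. For $w\in W$, take the $W$-component of
\[ R(a,b)w=-R(b,w)a-R(w,a)b. \]
With (\ref{img}) this gives $Bw\in W_x$, which proves (\ref{supp}).

\textit{Step 4: a vector bundle of degree $-4$.}
The map $x\mapsto[l_1+il_2]$ identifies the unit sphere of $H$ with the conic in $\mathbb P(H_\C)$. The spaces $E_x$ form an $SU(2)$-equivariant holomorphic subbundle $E$ of the trivial bundle with fibre $W_\C$.

The endomorphism $B$ preserves $E_x$ and vanishes on $W_x^\perp$. By (\ref{weight}), it acts on $\chi_1+i\chi_2$ as $\frac12\tr(B|_{E_x})$. Since $B\tau=\tau A_x$, this scalar is $-i$.

The trace of $B_0$ on $E_y$ is imaginary. It is independent of $y$, because $B_0$ commutes with $\rho$. As $E_{-y}=\bar E_y$, it is zero. Hence
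\[ \tr(\rho(A_x)|_{E_x})=-2i. \]
The degree of an equivariant bundle is proportional to this trace. The tautological bundle of the conic has degree $-2$, and $A_x$ acts on its fibre as $-i$. Therefore $\deg E=-4$.

A holomorphic section of $E$ is a constant vector lying in $E_y\cap E_{-y}=0$. The Birkhoff--Grothendieck theorem now gives
\[ E\cong\bigoplus\mathcal O(-d_j),\qquad d_j\geq1,\qquad\sum d_j=4. \]

\textit{Step 5: the span of $E$.}
Let $W_1=\sum_yW_y$ and $W_0=W_1^\perp$. Both are $\s_0$-invariant. On $W_0$ we have $\rho(A_x)=-B_0$, which commutes with $\rho$. So $\rho$ is trivial on $W_0$.

Let $E'\cong\mathcal O(-1)^m$ be the subbundle of $E$ spanned by its line subbundles of degree $-1$. Conjugation maps $E'_y$ to $E'_{-y}$, so the fibres of $E'$ span the complexification of a real subspace $W'$. Each summand $\mathcal O(-1)$ spans a plane, so $\dim W'\leq2m$. Hence $W'_\C=E'_y\oplus\bar E'_y$ for every $y$. This defines a connected family of complex structures $J_y$ on $W'$ with $J_{-y}=-J_y$. Comparing orientations shows that $m$ is even.

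The space $E'_y$ is maximal lightlike in $W'_\C$, so $E=E'\oplus E''$ with $E''=E\cap(W'_\C)^\perp$. Let $W''_\C$ be the span of the fibres of $E''$. Then $W_1=W'\oplus W''$, and the possibilities are
\[ (m,E'')=(4,0),\quad(2,\mathcal O(-2)),\quad(0,\mathcal O(-2)^2),\quad(0,\mathcal O(-4)). \]

In the last three cases write $E''=\mathcal O(-d)\otimes Q_\C$, where $Q_\C$ is an $SU(2)$-module of dimension at most two. Then $W''_\C$ is a nonzero quotient of $\Sym^d\C^2\otimes Q_\C$. If $Q_\C$ were nontrivial, this would be a quotient of $\Sym^3\C^2\oplus\C^2$. No nonzero such quotient has an invariant nondegenerate symmetric form. So $Q_\C$ is trivial, $W''_\C=\Sym^d\C^2\otimes Q_\C$, and $E''_x$ is the eigenspace of $\rho(A_x)$ for the eigenvalue $-id/2$.

If $d=4$, then $W_1$ is the irreducible module $\R^5$, and $B_0$ vanishes on it. Then $B$ has rank $4>\dim W_x$, contradicting (\ref{supp}). Thus in all cases
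\[ W''=H\otimes Q,\qquad E''_x=(l_1+il_2)\otimes Q_\C,\qquad(\dim W',\dim Q)\in\{(8,0),(4,1),(0,2)\}. \]
For $u\in Q$ put $u_a=l_a\otimes u\in W''$. The equation $(u_1+iu_2)\cdot(\chi_1+i\chi_2)=0$ and its cyclic permutations give
\begin{equation}\label{uu}
u_1\cdot\chi_1=u_2\cdot\chi_2=u_3\cdot\chi_3,\qquad u_a\cdot\chi_b=-u_b\cdot\chi_a\quad(a\neq b).
\end{equation}

\textit{Step 6: $W_0=0$.}
We show that $\n\subset H\wedge W_1$. If $m>0$, the Clifford volume element of $W'$ acts on every $\chi_1+i\chi_2$ by a sign, and by continuity the sign is constant. So it acts on $\tau(H)$ as a scalar. It anticommutes with $W'$ and commutes with $W''\oplus W_0$. Hence $\n$ is the sum of its intersections with $H\wedge W'$ and with $H\wedge(W''\oplus W_0)$. For $m=0$ this is trivially true.

Suppose the second intersection has nonzero projection to $H\wedge W_0$. The latter is a sum of copies of the $\so(H)$-module $H$. So there is an equivariant map $H\to\n$ of the form
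\[ l_a\mapsto l_a\wedge w+\sum_{b,c}\varepsilon_{abc}\,l_b\wedge u_c,\qquad0\neq w\in W_0,\quad u\in Q. \]
For $a=1$, using (\ref{uu}), we obtain
\[ 0=w\cdot\chi_1+u_3\cdot\chi_2-u_2\cdot\chi_3=w\cdot\chi_1+2u_3\cdot\chi_2. \]
By (\ref{rel}), $w\in W_1$, a contradiction.

So $\n$ annihilates $W_0$, and $W_0$ is a nondegenerate $\s$-invariant subspace of $V$. By hypothesis it is zero.

\textit{Step 7: $\dim W=8$.}
Suppose $Q\neq0$. The algebra $\mathfrak c$ acts on $W''$ through $\so(Q)$, and we claim that this action is trivial. This is clear if $\dim Q=1$. If $\dim Q=2$, then $W=W''=\R^6$. A generator of $\so(Q)$ acts on spinors with eigenvalues $\frac i2(\pm1\pm1\pm1)\neq0$, so it does not lie in $\mathfrak c$.

For $0\neq u\in Q$, the spinor $\sum u_a\cdot\chi_a=3u_1\cdot\chi_1\neq0$ is therefore annihilated by $\mathfrak c$. It is also $\rho$-invariant. This contradicts Step 2. Hence $W=W'=\R^8$, and $E_x$ is maximal lightlike.

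As a real Clifford module, $\Delta^H$ is the sum of two copies of $S^+\oplus S^-$. Let $\tau',\tau''$ be the corresponding real and imaginary parts of $\tau$. Both are $\rho$-equivariant. Both map $l_1+il_2$ into the line of pure spinors annihilated by $E_x$. They are therefore proportional and take values in one half-spin module, which we may take to be $S^+$.

Thus $\tau$ is a complex multiple of an isometric embedding $H\to S^+$. Since $Spin(8)$ is transitive on orthonormal triples in $S^+$, the algebra $\s$ is conjugate to $\ka$.
\end{proof}

\subsection{The classification}
\begin{thm}\label{main}
Let $(M,c)$ be simply connected, of signature $(p,q)$ with $p\leq2$ and $n\geq3$. Then $(M,c)$ admits a nonzero twistor spinor if and only if $\hol$ is of type (P) or lies in a sum of algebras from the list
\begin{gather*}
\su(k)\subset\so(2k),\qquad\g_2\subset\so(7),\qquad\spin(7)\subset\so(8),\\
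\su(1,k)\subset\so(2,2k),\qquad\g_{2(2)}\subset\so(3,4),\qquad\ka\subset\so(3,11).
\end{gather*}
\end{thm}
\begin{proof}
Every algebra in the list annihilates a nonzero spinor, and so does every sum of them. This proves sufficiency.

For necessity, the case $n=4$ is covered by the proof of Theorem \ref{semi}. Let $n\neq4$, and suppose that $\hol$ is not of type (P). Split $V$ orthogonally into invariant subspaces $V_i$ that have no proper nondegenerate invariant subspace. By Lemmas \ref{berger} and \ref{split}, $\hol=\bigoplus\h_i$. Each $\h_i$ satisfies (B1) and (B2), annihilates a spinor $\psi_i\neq0$, and is not of type (P).

If $\psi_i$ is semistable, apply Proposition \ref{red}. The standard algebras acting on spaces of index at most three are the first five in the list. If $\psi_i$ is unstable, apply Proposition \ref{core}.
\end{proof}

\begin{thm}\label{geo}
Let $(M,c)$ have signature $(2,n-2)$ and admit a nonzero twistor spinor. Then every point of an open dense subset has a neighbourhood on which $c$ is of one of the types 1--5 of the introduction. Conversely, every structure of one of these types locally admits a nonzero twistor spinor.
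\end{thm}
\begin{proof}
We may assume that $M$ is simply connected and apply Theorem \ref{main}. Type (P) gives type 1 by (F1). Otherwise consider the decomposition $V=V_0\oplus\dots\oplus V_s$.

If $V_0\neq0$, it contains a non-null vector, and (F2) gives type 2. If $V_0=0$ and $s\geq2$, then (F3) and Lemma \ref{split} give type 3. If $V=V_1$, the only algebras in the list acting on a space of index three are $\g_{2(2)}$ and $\ka$. These give types 4 and 5.

The converse follows from (F1)--(F4), Lemma \ref{split} and Section \ref{defk}.
\end{proof}

In type 1 the parallel spinor need not be the given twistor spinor. As in the Lorentzian case, the theorem classifies the underlying geometries.

\section{The exceptional geometry in signature $(2,10)$}
\subsection{The canonical metric}
Suppose that $\hol\subset\ka$. Then $\mathcal T$ has a parallel lightlike subbundle $H$ of rank three, carrying a parallel Euclidean product $(\cdot,\cdot)$.

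\begin{Proposition}
On the open dense set where $s_-\not\perp H$ there is a distinguished metric $g\in c$ with the following properties.
\begin{enumerate}
\item It has a parallel totally lightlike distribution $L$ of rank two.
\item Its Schouten tensor is parallel, satisfies $P^2=0$, and is the pull-back of a Riemannian metric on the local leaf space of $L^\perp$, which is a surface.
\item The local quotients by $L$ of the leaves of $L^\perp$ are hyperk\"ahler $8$-manifolds.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose $g$ so that $\langle\cdot,s_-\rangle$ has norm one on $H$. Let $x$ be the unit section of $H$ with $(l,x)=\langle l,s_-\rangle$ for all $l\in H$. Then $x=(\alpha,Y,1)$, and
\[ 0=(\nabla^{nc}_Zx,x)=-g(Z,Y) \]
by (\ref{conn}). So $Y=0$, and since $x$ is lightlike, $x=s_+$.

The Euclidean complement $L$ of $x$ in $H$ is orthogonal to $s_\pm$, so $L\subset TM$. By (\ref{conn}), $L$ and its Euclidean product are $\nabla^g$-parallel, and $P(Z)=\nabla^{nc}_Zs_+\in L$. Differentiating $(l,x)=0$ for a section $l$ of $L$ gives $(l,P(Z))=g(l,Z)$. Hence
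\[ P=l_1^\flat\otimes l_1^\flat+l_2^\flat\otimes l_2^\flat \]
for any orthonormal basis $l_1,l_2$ of $L$. This proves the first two statements.

The argument for (\ref{leaf}) shows that $H$ is flat along the leaves of $L^\perp$. The holonomy of $L^\perp/L\cong H^\perp/H$ along these leaves therefore lies in $\so(5)=\mathfrak{sp}(2)$.
\end{proof}

\subsection{Examples}
Let $(\Sigma,\gamma)$ be a Riemannian surface with orthonormal coframe $\bar\theta^1,\bar\theta^2$. Define an $\so(3)$-valued $1$-form $\omega$ as follows: $\omega_{12}$ is the Levi-Civita form, so that $d\bar\theta^a+\sum_{b\leq2}\omega_{ab}\wedge\bar\theta^b=0$, and $\omega_{a3}=\bar\theta^a$ for $a=1,2$.

Let $\beta$ be any $\so(5)$-valued $1$-form on $\Sigma$. Regard $\mathcal A=\omega+\beta$ as an $\so(W)$-valued form, as in Section \ref{defk}, and write
\[ d\mathcal A+\mathcal A\wedge\mathcal A=\bar F\,\bar\theta^1\wedge\bar\theta^2. \]
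The $\so(3)$-part of $\bar F$ is an infinitesimal rotation about $l_3$. So $\bar F$ commutes with the complex structure $J$ of (\ref{J}), and $J\bar F$ is symmetric.

\begin{thm}\label{ex}
On $M=\Sigma\times\R^2\times\R^8$, with fibre coordinates $v\in\R^2$ and $y\in\R^8$, the metric
\[ g=2\sum_{a=1}^2\bar\theta^a\Big(dv_a+\sum_{b=1}^2\omega_{ab}v_b\Big)+|dy+\mathcal Ay|^2-\Big(|y|^2+\tfrac12\langle J\bar Fy,y\rangle\Big)\gamma \]
has signature $(2,10)$ and conformal holonomy algebra contained in $\ka$.

Suppose that $\Sigma$ is the Euclidean plane and $\beta=b_1dt^1+b_2dt^2$, where $b_1,b_2$ are constant generators of $\so(5)$. Then the conformal holonomy algebra equals $\ka$ on every connected open set. In this case $[g]$ is nowhere of one of the types 1--4.
\end{thm}
\begin{proof}
We construct an ambient metric. The ansatz is a variant of those for Patterson--Walker metrics \cite{hsstz} and for Walker metrics with lightlike Ricci tensor \cite{alln}.

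\textit{Step 1: a metric with holonomy in $\ka$.}
The cone $\R_+\times\Sigma$ has the orthonormal coframe $\theta^1=r\bar\theta^1$, $\theta^2=r\bar\theta^2$, $\theta^3=dr$ and the connection form $\omega$. Put $F=r^{-2}\bar F$ and $f=-\frac12\langle JFy,y\rangle$. On $\widetilde M=\R_+\times\Sigma\times\R^3\times\R^8$ define
\[ \eta=dy+\mathcal Ay,\qquad\xi=dv+\omega v+\tfrac12f\,(\theta^1,\theta^2,0)^T,\qquad\widetilde g=2\sum_{a=1}^3\theta^a\xi_a+|\eta|^2. \]
The coframe $(\xi,\eta,\theta)$ identifies $T\widetilde M$ with $H\oplus W\oplus H^*$. Define $W$-valued $1$-forms
\[ \zeta_1=\tfrac12(JFy\,\theta^1+Fy\,\theta^2),\qquad\zeta_2=J\zeta_1,\qquad\zeta_3=0. \]
By (\ref{J}), $\zeta=\sum l_a\wedge\zeta_a$ takes values in $\n$.

Let $\Lambda$ be a $\Lambda^2H$-valued $1$-form. The $\ka$-valued connection $\mathcal A+\zeta+\Lambda$ is torsion-free exactly when, summing over repeated indices,
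\begin{gather*}
d\theta+\omega\wedge\theta=0,\qquad d\eta+\mathcal A\wedge\eta+\zeta_a\wedge\theta^a=0,\\
d\xi_a+\omega_{ab}\wedge\xi_b-\langle\zeta_a\wedge\eta\rangle+\Lambda_{ab}\wedge\theta^b=0.
\end{gather*}
The first equation holds on the cone. The second holds because
\[ d\eta+\mathcal A\wedge\eta=Fy\,\theta^1\wedge\theta^2=-\zeta_a\wedge\theta^a. \]

For the third, note that $df\equiv-\langle JFy,\eta\rangle$ modulo the $\theta^a$. Modulo the forms $\theta^b\wedge\theta^c$, the first three terms therefore add up to
\[ \tfrac12\langle Fy,\eta\rangle\wedge\theta^2,\qquad-\tfrac12\langle Fy,\eta\rangle\wedge\theta^1,\qquad0 \]
for $a=1,2,3$. These are cancelled by taking $\Lambda_{12}=-\Lambda_{21}=-\frac12\langle Fy,\eta\rangle$. The remaining terms in $\theta^b\wedge\theta^c$ are cancelled by adding multiples of the $\theta^c$ to $\Lambda$. This is possible because the skew-symmetrisation map $H\otimes\Lambda^2H\to\Lambda^2H\otimes H$ is bijective.

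So the Levi-Civita connection of $\widetilde g$ is $\ka$-valued, and $\psi_*$ is parallel. Hence $\widetilde{\operatorname{Ric}}(Y)\cdot\psi_*=0$ for all $Y$. By Lemma \ref{kprop}, $\widetilde g$ is Ricci-flat.

\textit{Step 2: the conformal structure.}
The field $T=r\partial_r+v\partial_v+y\partial_y$ satisfies $\mathcal L_T\widetilde g=2\widetilde g$ and $T^\flat=d(rv_3+\frac12|y|^2)$. So $\widetilde\nabla T=\operatorname{Id}$. The hypersurface $\widetilde g(T,T)=0$ has the cross-section $r=1$, $v_3=-\frac12|y|^2$, and $\widetilde g$ induces $g$ on it.

Thus $\widetilde g$ is a Ricci-flat ambient metric of $[g]$. By \cite{cg03}, the normal tractor connection is the restriction of $\widetilde\nabla$ to $T\widetilde M|_M$. This gives $\hol\subset\ka$.

\textit{Step 3: full holonomy.}
Under the additional hypothesis, $\mathcal A=\mathcal A_1dt^1+\mathcal A_2dt^2$ has constant coefficients. These generate a subalgebra of $\so(3)\oplus\so(5)$ that projects onto both simple factors, hence the whole algebra. On any connected open set, the holonomy algebra of $\mathcal A$ is the ideal generated by $\bar F=[\mathcal A_1,\mathcal A_2]$. This is again $\so(3)\oplus\so(5)$. The connections induced on $H$ and $H^\perp/H$ are pulled back from $\Sigma$, so $\hol$ projects onto $\so(3)\oplus\so(5)$.

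Evaluate the tractor curvature on two vectors tangent to $M$, one with $\theta=0$, $\eta=w$ and one with $\theta=(1,0,0)$, $\eta=0$. The result has no component in $\so(3)\oplus\so(5)$. Its $\n$-component is
\[ \tfrac12\,(l_1\wedge J\bar Fw-l_2\wedge\bar Fw), \]
which is nonzero for suitable $w$. Since $\n$ is irreducible, $\hol\cap(\n\oplus\Lambda^2H)$ projects onto $\n$.

The bracket of $l_1\wedge w+l_2\wedge Jw$ and $l_1\wedge Jw-l_2\wedge w$ is $\pm2|w|^2\,l_1\wedge l_2$. So $\hol$ also contains $\Lambda^2H$, and $\hol=\ka$.

Finally, Lemma \ref{kprop} and (F1)--(F3) exclude types 1--3 on every open set. Type 4 is excluded by the dimension.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ale} D.~V.~Alekseevskii, Riemannian spaces with exceptional holonomy groups, Funct. Anal. Appl. 2 (1968) 97--105.
\bibitem{alt} J.~Alt, Transitive conformal holonomy groups, arXiv:1107.0617.
\bibitem{adl} J.~Alt, A.~J.~Di Scala, T.~Leistner, Conformal holonomy, symmetric spaces, and skew symmetric torsion, Differential Geom. Appl. 33 (2014) 4--43.
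\bibitem{alln} I.~Anderson, T.~Leistner, A.~Lischewski, P.~Nurowski, Conformal Walker metrics and linear Fefferman--Graham equations, preprint, 2016.
\bibitem{arm} S.~Armstrong, Definite signature conformal holonomy: a complete classification, J. Geom. Phys. 57 (2007) 2024--2048.
\bibitem{bfkg} H.~Baum, T.~Friedrich, R.~Grunewald, I.~Kath, Twistors and Killing Spinors on Riemannian Manifolds, Teubner, 1991.
\bibitem{bj} H.~Baum, A.~Juhl, Conformal Differential Geometry, Birkh\"auser, 2010.
\bibitem{bk} H.~Baum, I.~Kath, Parallel spinors and holonomy groups on pseudo-Riemannian spin manifolds, Ann. Global Anal. Geom. 17 (1999) 1--17.
\bibitem{bry} R.~Bryant, Conformal geometry and 3-plane fields on 6-manifolds, RIMS K\^oky\^uroku 1502 (2006) 1--15.
\bibitem{cg03} A.~\v{C}ap, A.~R.~Gover, Standard tractors and the conformal ambient metric construction, Ann. Global Anal. Geom. 24 (2003) 231--259.
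\bibitem{cg10} A.~\v{C}ap, A.~R.~Gover, A holonomy characterisation of Fefferman spaces, Ann. Global Anal. Geom. 38 (2010) 399--412.
\bibitem{cggh} A.~\v{C}ap, A.~R.~Gover, C.~R.~Graham, M.~Hammerl, Conformal holonomy equals ambient holonomy, arXiv:1504.00914.
\bibitem{gp} A.~R.~Gover, L.~Peterson, Conformally invariant powers of the Laplacian, $Q$-curvature, and tractor calculus, Comm. Math. Phys. 235 (2003) 339--378.
\bibitem{hs} M.~Hammerl, K.~Sagerschnig, The twistor spinors of generic 2- and 3-distributions, arXiv:1004.3632.
\bibitem{hsstz} M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan, A.~Taghavi-Chabert, V.~\v{Z}\'adn\'ik, Fefferman--Graham ambient metrics of Patterson--Walker metrics, Bull. Lond. Math. Soc. 50 (2018) 316--320.
\bibitem{hss} P.~Heinzner, G.~Schwarz, H.~St\"otzel, Stratifications with respect to actions of real reductive groups, Compos. Math. 144 (2008) 163--185.
\bibitem{kath} I.~Kath, Killing Spinors on Pseudo-Riemannian Manifolds, Habilitation, Humboldt-Universit\"at zu Berlin, 1999.
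\bibitem{kempf} G.~Kempf, Instability in invariant theory, Ann. of Math. 108 (1978) 299--316.
\bibitem{leis} T.~Leistner, Conformal holonomy of C-spaces, Ricci-flat, and Lorentzian manifolds, arXiv:math/0501239.
\bibitem{lei} F.~Leitner, Normal conformal Killing forms, arXiv:math/0406316.
\bibitem{leihabil} F.~Leitner, Applications of Cartan and Tractor Calculus to Conformal and CR-Geometry, Habilitation, Universit\"at Stuttgart, 2007.
\bibitem{lis} A.~Lischewski, Towards a classification of pseudo-Riemannian geometries admitting twistor spinors, arXiv:1303.7246.
\bibitem{nur} P.~Nurowski, Differential equations and conformal structures, J. Geom. Phys. 55 (2005) 19--49.
\bibitem{pop} V.~L.~Popov, Classification of spinors of dimension fourteen, Trans. Moscow Math. Soc. 37 (1980) 181--232.
\bibitem{rs} R.~W.~Richardson, P.~Slodowy, Minimum vectors for real reductive algebraic groups, J. London Math. Soc. 42 (1990) 409--429.
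\bibitem{sim} J.~Simons, On the transitivity of holonomy systems, Ann. of Math. 76 (1962) 213--234.
\end{thebibliography}
\end{document}
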